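\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OBJ}{\mathcal O}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\eps}{\varepsilon}
\newcommand{\assA}{\textup{(A$\alpha$)}}
\newcommand{\assP}{\textup{(P)}}
\newcommand{\gst}{\textsc{Geometric Steiner Tree}}
\newcommand{\rgt}{\textsc{Rectangular Grid Tiling}}
\newcommand{\boxtext}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{Faster Subexponential Algorithms for Steiner Tree\\ on Disks, Pseudo-Disks and Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

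\begin{document}
\maketitle

\begin{abstract}
We consider Steiner Tree on the intersection graph of $n$ weighted objects in the plane, $t$ of which are terminals. Bhore, Esmer, Marx, and W\k{e}grzycki solve it in time $n^{O(\sqrt t)}$ for disks and similarly sized fat polygons. We give a deterministic algorithm with running time
\[
2^{O\left(\sqrt{t\,\log n\,\log(2+t/\log n)}\right)}\cdot n^{O(1)} .
\]
This bound implies both $n^{O(\sqrt t)}$ and the classical $2^{O(t)}n^{O(1)}$, and it improves on both when $\omega(\log n)\le t\le n^{o(1)}$. It holds for
\begin{itemize}
\item the mixture of disks and fat polygons treated in their main theorem, and
\item arbitrary pseudo-disks, for which we know of no earlier $n^{O(\sqrt t)}$ algorithm.
\end{itemize}
For unweighted similarly sized fat objects, and for edge-weighted planar graphs, we remove the last logarithm and obtain time $2^{O(\sqrt{t\log n})}n^{O(1)}$. For weighted disks, we give a reduction under which our first exponent corresponds, up to a constant factor, to exhaustive search for 3-SAT.
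\end{abstract}

\section{Introduction}

For many parameterized problems, restricting the input to the plane puts a square root into the exponent of the running time. Steiner Tree takes part in this \emph{Square Root Phenomenon} in an unusual way. With $t$ terminals, the algorithm of Dreyfus and Wagner~\cite{DW} takes time $3^tn^{O(1)}$ in every graph, while the known planar and geometric algorithms take time $n^{O(\sqrt t)}$. The first bound is better for $t\ll\log^2n$ and the second for $t\gg\log^2n$. We prove a single bound that improves on both.

\paragraph{Steiner Tree in planar graphs.}
The first square root bound in terms of $t$ is due to Marx, Pilipczuk, and Pilipczuk.

\begin{theorem}[\cite{MPP}]
Steiner Tree in planar graphs with integer edge weights at most $W$ can be solved in time $n^{O(\sqrt t)}\cdot W$.
\end{theorem}

They also showed that a $2^{o(t)}n^{O(1)}$ algorithm would contradict the Exponential-Time Hypothesis (ETH).

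\paragraph{Steiner Tree in geometric intersection graphs.}
Bhore, Carmi, Kolay, and Zehavi~\cite{BCKZ} treated unit disks, with the size of the whole solution under the square root. Using the Voronoi separators of~\cite{MP}, Bhore, Esmer, Marx, and W\k{e}grzycki generalized both results.

\begin{theorem}[\cite{BEMW}]\label{thm:old}
Vertex-weighted Steiner Tree can be solved in time $n^{O_\alpha(\sqrt t)}$ if every object is a disk of radius at least $1$, or a simple polygon of diameter at most $\alpha/4$ that contains a disk of diameter $1$.
\end{theorem}

We improve the running time and extend the range of objects. Let
\[
\Psi(t,n)=\sqrt{t\cdot\log n\cdot\log(2+t/\log n)} .
\]

\begin{theorem}\label{thm:intro1}
Vertex-weighted Steiner Tree can be solved in time $2^{O(\Psi(t,n))}n^{O(1)}$ for the objects of Theorem~\ref{thm:old} with any fixed $\alpha$, and for pseudo-disks.
\end{theorem}

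We always have $\Psi=O(\sqrt t\log n)$ and $\Psi=O(t+\log n)$. For $t=\log^2n$, for example, both earlier algorithms take time $n^{O(\log n)}$, and ours takes time $n^{O(\sqrt{\log n\log\log n})}$. The proof of Theorem~\ref{thm:old} uses that disks are metric balls. Theorem~\ref{thm:intro1} shows that a topological condition is enough: any two boundaries cross at most twice. After a perturbation, this covers axis-parallel squares, homothets of a convex polygon, and rectangles of unit height and arbitrary width.

It is natural to ask whether the last logarithm in $\Psi$ can be removed. It can in the two most classical cases.

\begin{theorem}\label{thm:intro2}
Steiner Tree can be solved in time $2^{O(\sqrt{t\log n})}n^{O(1)}$ for unweighted similarly sized fat objects, such as unit disks, and in planar graphs with arbitrary positive integer edge weights.
\end{theorem}

\paragraph{Lower bounds.}
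For weighted disks, the extra logarithm appears on the side of hardness too.

\begin{theorem}\label{thm:lower}
Let $\varphi$ be a 3-CNF formula with at most $\nu$ variables and at most $\nu$ clauses, and let $m$ be a power of two with $2\le m\le\nu/\log\nu$. In time $2^{O(\nu/m)}$, the satisfiability of $\varphi$ can be reduced to an instance of Steiner Tree on $n$ disks, with weights of $n^{O(1)}$ bits, such that
\[
t=\Theta(m\nu/\log m),\qquad \log n=\Theta(\nu/m),\qquad\text{and hence}\qquad \Psi(t,n)=\Theta(\nu).
\]
\end{theorem}

As $m$ varies, $t$ ranges from $\Theta(\log n)$ to $n^{\Theta(1)}$. Anywhere in this range, dividing the exponent $\Psi$ by $g$ would give a $2^{O(\nu/g+\nu/m)}$ algorithm for 3-SAT. The reduction of~\cite{BEMW}, run with $m$ groups of clauses, has $t=O(m\nu)$ and $\log n=O(\nu/m)$. It matches Theorem~\ref{thm:intro2} in the same sense.

Under ETH, both exponents would therefore be optimal up to constant factors. However, refutations of ETH were announced in October 2026~\cite{Ant,OAI}, so we state Theorem~\ref{thm:lower} as an unconditional reduction. It does not exclude that the polylogarithmic savings in the exponent announced for 3-SAT can be carried over to our problem. We also leave open whether the bound of Theorem~\ref{thm:intro2} holds for fat objects with arbitrary weights, or for unweighted disks of arbitrary radii.

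\paragraph{Related work.}
Hajiaghayi and Mittal~\cite{HM} use the new SAT techniques to solve Steiner Tree in general graphs in time $2^{o(n)}$. Kisfaludi-Bak and Marx~\cite{KBM} give approximation schemes for similarly sized fat objects. Neither result gives an exact algorithm parameterized by $t$.

Several of our ingredients have precedents. Restricting a dynamic program to terminal sets that are cut out by short closed curves is the strategy of~\cite{KM,MPP}. Pseudo-disks are shrunk to disjoint cores in~\cite{MRR}; see also~\cite{RR}. Crossing parities of curves through objects are used in~\cite{CG}. Lemmas~\ref{lem:branch} and~\ref{lem:sparse} are variants of lemmas in~\cite{BEMW}. Our reduction has the grid shape of those in~\cite{BEMW,MPP}. Sending many bits between disconnected parts of a Steiner tree was achieved in~\cite{KNL} with few terminal \emph{faces}, whereas we need few terminals.

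\section{Technical Overview}

This section states the results formally and derives them from four lemmas.

\subsection{Geometric problems}

\boxtext{\gst\\
\textbf{Input:} A set $\OBJ$ of closed disks and simple polygons, positive integer weights $w$ on $\OBJ$, and a set $T\subseteq\OBJ$ of $t$ terminals.\\
\textbf{Find:} A lightest $S\subseteq\OBJ$ for which $S\cup T$ has a connected intersection graph.}

Here $n$ is the number of disks plus the number of polygon vertices. We count operations on coordinates and weights as elementary. For rational input in binary, all running times are multiplied by a polynomial in the input length. We consider two assumptions, of which the first includes the hypothesis of Theorem~\ref{thm:old}.

\boxtext{\textbf{Assumption \assA.} Each object is a disk of radius at least $1$ or is \emph{fat}, meaning that it has diameter at most $\alpha$ and contains a disk of diameter $1$.\smallskip

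\textbf{Assumption \assP.} The boundaries of any two objects are disjoint, or they meet in exactly two points, where they cross.}

\begin{theorem}[Main Result]\label{thm:main}
Under \assP, and under \assA\ for any fixed $\alpha\ge1$, \gst\ can be solved deterministically in time $2^{O(\Psi(t,n))}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:fat}
Fix $\alpha\ge1$. Suppose that all objects are fat, and that every object intersecting three or more others has weight $1$. Then \gst\ can be solved deterministically in time $2^{O(\sqrt{t\log n})}n^{O(1)}$.
\end{theorem}

The planar part of Theorem~\ref{thm:intro2} follows by a standard construction~\cite{CCJ}. Split vertices, using edges of weight $0$, until the maximum degree is $3$. Take an orthogonal grid drawing of polynomial size~\cite{Val}, scale it by $4$, and center a disk of diameter $1.2$ at each integer point of the drawing. The intersection graph is a subdivision of the drawn graph. On each edge $e$, give one inner disk the weight $1+Kw(e)$, where $K$ exceeds the number of disks. Give all other disks weight $1$, and apply Theorem~\ref{thm:fat}.

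\subsection{Drawing the solution}

We first replace the terminals by a set $Z$ of at most $t$ points. Under \assP, choose distinct interior points, one in each terminal. Under \assA, take a maximal family of pairwise disjoint terminals and choose the center of a unit-diameter disk in each. These points are at distance at least $1$ from each other.

Let $G$ be the intersection graph of $\OBJ$. Call $Y\subseteq\OBJ$ \emph{feasible} if $G[Y]$ is connected and $Y$ covers $Z$. If $S\cup T$ is connected then it is feasible, and if $Y$ is feasible then $Y\cup T$ is connected. Set the weights of the terminals to $0$, and then add $2^{-i}$ to the weight of the $i$th object, for all $i\ge1$. Now all weights are positive and different sets have different weights. We may assume that a feasible set exists and that $|Z|\ge2$.

Throughout, $X$ denotes the lightest feasible set. Since $X\setminus T$ is an optimum solution, our task is to find $X$.

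Under \assA, the fat objects are called \emph{small} and the other disks are called \emph{big}. Under \assP, all objects are big. Every object $x$ has a \emph{hull} $\hat x\supseteq x$. If $x$ is big, then $\hat x=x$. If $x$ is small, then $\hat x$ is a disk of radius $\alpha$ centered at a fixed point of $x$.

\begin{definition}
A \emph{$\Delta$-layout} of $X$ is a plane tree $\tau$ with polygonal edges, maximum degree at most $\Delta$, and $Z\subseteq V(\tau)$. Each edge is \emph{labeled} by an object of $X$ that contains it, subject to two conditions.
\begin{enumerate}[(i)]
\item The edges labeled by any one big object form a subtree.
\item The hull of a small object of $X$ meets at most $\Delta$ edges, and each edge meets at most $\Delta$ such hulls.
\end{enumerate}
The \emph{tour} of $\tau$ is the order in which a fixed depth-first search visits $Z$.
\end{definition}

The labels form a feasible set, so every object of $X$ occurs as a label. Layouts appear only in the analysis.

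\begin{lemma}\label{lem:layout}
Under \assP\ or \assA, the set $X$ has a $\Delta$-layout, where $\Delta$ depends only on $\alpha$.
\end{lemma}

\subsection{Reducing the number of pieces in the solution}

Guessing one object of a separator costs $\log n$ bits. For the same price we can guess a whole piece of the solution, since optimality determines a piece from its terminals and its few boundary objects. What matters is how many terminals can be named with $O(\log n)$ bits. A \emph{catalogue} is a family of subsets of $Z$ that is closed under taking subsets.

\begin{lemma}\label{lem:engine}
Fix $\Delta$. Suppose we are given an instance satisfying \assP\ or \assA, a catalogue $\mathcal C$ of size at most $n^\Delta$, and an integer $k\ge t/\log n$. If $X$ has a $\Delta$-layout whose tour can be cut into at most $k$ intervals that belong to $\mathcal C$, then $X$ can be found in time $n^{O(\sqrt k)}$.
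\end{lemma}

The proof cuts the layout into $O(k)$ pieces and separates them by closed curves through $O(\sqrt k)$ pieces. There are two obstacles. First, a small object may be used by several pieces, so the pieces must be turned into nearly disjoint sets of objects. Second, the algorithm cannot reconstruct the curves. We show that it can still enumerate their winding parities around the terminals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=\log(2+t/\log n)$ and $s=\lceil(\log n)/\mu\rceil$. Let $\mathcal C$ consist of all subsets of $Z$ of size at most $s$. Since $t/s\le\mu2^\mu$, we have
\[
|\mathcal C|\le\bigl(e(1+t/s)\bigr)^s=2^{O(\mu s)}=n^{O(1)} .
\]
Every tour can be cut into at most $k=\lceil t\mu/\log n\rceil$ intervals from $\mathcal C$. Lemmas~\ref{lem:layout} and~\ref{lem:engine} apply, and $\sqrt k\log n\le\Psi+\log n$.
\end{proof}

\subsection{Predicting the tour}

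For Theorem~\ref{thm:fat}, we must name the next point of the tour with $O(1)$ bits on average. An exchange argument gives linear constraints that the optimal tour satisfies. A crossing-number argument shows that no fractional solution of these constraints can spread its mass over many pairs of terminals. The most spread-out solution then predicts the optimal tour.

\begin{lemma}\label{lem:code}
Under the hypothesis of Theorem~\ref{thm:fat}, one can compute in polynomial time a catalogue $\mathcal C$ such that the tour of the layout of Lemma~\ref{lem:layout} can be cut into $O(1+t/\log n)$ intervals that belong to $\mathcal C$.
\end{lemma}

Lemmas~\ref{lem:engine} and~\ref{lem:code} together prove Theorem~\ref{thm:fat}.

\subsection{Lower bounds}

In the \textsc{Narrow Grid Tiling} problem of~\cite{BEMW}, every column carries one bit. We let it carry $\log m$ bits, where $m$ is the number of rows.

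\boxtext{\rgt\\
\textbf{Input:} Integers $m\ge2$ and $y,N\ge1$, and sets $R_{i,j}\subseteq[N]\times\{0,\dots,m-1\}$ for $i\in[m]$ and $j\in[y]$.\\
\textbf{Question:} Are there $h_1,\dots,h_m$ and $p_1,\dots,p_y$ with $(h_i,p_j)\in R_{i,j}$ for all $i,j$?}

\begin{lemma}\label{lem:reduction}
\rgt\ reduces in time $(myN)^{O(1)}$ to the decision version of \gst\ on at least $N$ disks with $3m(y+1)$ terminals.
\end{lemma}

The solution will contain $m$ parallel paths, and $p_j$ will be the amount by which they are all shifted in column $j$. Geometrically decreasing weights force each path to copy the shift of the one above it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split the clauses into $m$ groups of at most $\lceil\nu/m\rceil$ clauses. Split the variables into $y=\lceil\nu/\log m\rceil$ blocks of at most $\log m$ variables. Let $N=8^{\lceil\nu/m\rceil}$. Put $(h,p)$ in $R_{i,j}$ if $h$ encodes a satisfying assignment of the variables of group $i$, and $p$ encodes an assignment of block $j$ that agrees with it. This instance is equivalent to $\varphi$.

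Lemma~\ref{lem:reduction} gives $t=\Theta(m\nu/\log m)$. Since $\log\nu\le\nu/m$, it also gives $\log n=\Theta(\nu/m)$. Hence $\log(2+t/\log n)=\Theta(\log m)$ and $\Psi=\Theta(\nu)$.
\end{proof}

\section{Preliminaries and Notation}

Logarithms are binary, $[N]=\{1,\dots,N\}$, and $B(o,\rho)$ is the closed disk with center $o$ and radius $\rho$. For $Y\subseteq\OBJ$, let $\cov(Y)$ be the set of points of $Z$ covered by $Y$. Hidden constants may depend on $\alpha$ and $\Delta$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item If the union of finitely many pairwise disjoint closed sets separates two points in a closed topological disk, then one of the sets does~\cite{Wil}.
\item The complement of a union of $s$ disks, or of $s$ objects satisfying \assP, has $O(s+1)$ components~\cite{KLPS}.
\item In any Delaunay triangulation, two points are adjacent if their closed diametral disk contains no third point. Moreover, the points in any closed disk induce a connected subgraph~\cite{Dil}.
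\item The vertices of a planar multigraph with $s\ge2$ vertices and maximum degree $3$ can be split into two sets of size at most $3s/4$ with $O(\sqrt s)$ edges between them~\cite{LT}.
\item A graph is planar if it has a drawing in which any two edges without a common endpoint are disjoint~\cite{Tut}.
\item In a vertex-weighted graph, a lightest connected set containing $s$ given vertices can be found in $3^s$ times polynomial time~\cite{DW}.
\end{enumerate}

\section{Proofs of the algorithmic results}

\subsection{Lemma~\ref{lem:layout} (drawing the solution)}

By minimality, no object of $X$ is contained in the union of the others. Call $x\in X$ a \emph{host} if it is the only object of $X$ that covers some point of $Z$. There are at most $t$ hosts, and every other object of $X$ is a cut vertex of $G[X]$.

\begin{lemma}\label{lem:branch}
All but $O(t)$ objects of $X$ are cut vertices of degree two in $G[X]$. In particular, only $O(t)$ objects lie on cycles of $G[X]$.
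\end{lemma}
\begin{proof}
Fix a spanning tree of $G[X]$. Its leaves are hosts. Call a vertex special if it is a host or has tree degree at least three. The tree degrees of the special vertices sum to $O(t)$. Let $xy$ be an edge outside the tree. An inner vertex of the tree path from $x$ to $y$ cannot be a cut vertex of tree degree two, so it is special. Thus every vertex of degree at least three in $G[X]$ is special or has a special neighbor in the tree.
\end{proof}

\begin{lemma}\label{lem:sparse}
Under \assA, a disk $B$ of constant radius contains $O(1)$ objects of $X$.
\end{lemma}
\begin{proof}
The disk $B$ contains $O(1)$ points of $Z$, and hence $O(1)$ hosts. Define depth as the distance in $G[X]$ from a fixed object $x_0$. For each cut vertex $x\ne x_0$ contained in $B$, choose a neighbor $x'$ that $x$ separates from $x_0$. Its depth is one more than that of $x$.

Suppose that $x\ne y$ have the same depth and that $x',y'$ are equal or adjacent. Then $x$ also separates $y'$ from $x_0$. A shortest path from $x_0$ to $y'$ would contain both $x$ and $y$, which is impossible. So the objects $x'$ of even depth are distinct and pairwise disjoint, and so are those of odd depth. Each of them meets $B$ and therefore contains a unit-diameter disk within distance $\alpha+1$ of $B$. Comparing areas finishes the proof.
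\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layout} under \assP]
For each $x\in X$, choose an interior point $p_x$ that lies in no other object of $X$. The union $U$ of the interiors of the objects of $X$ is connected. Choose a connected straight-line plane graph $\Gamma\subseteq U$ whose vertices include $Z$ and all $p_x$, and which meets the boundaries of objects only at vertices.

We grow pairwise disjoint polygonal trees $K_x$, called \emph{cores}, with $p_x\in K_x\subseteq\operatorname{int}x$. Initially $K_x=\{p_x\}$. We claim that any point $z\in U$ outside the cores can be added to some core.

For each $x\in X$ containing $z$ in its interior, let $C_x$ be the component of $x\setminus\bigcup_{y\ne x}K_y$ that contains $z$. Choose $x$ such that $C_x$ is inclusionwise maximal. Suppose that $p_x\notin C_x$, so that $C_x$ avoids all cores. By (F1), a single core $K_y$ separates $z$ from $p_x$ in $x$. The set $x\setminus\operatorname{int}y$ is connected by \assP, contains $p_x$, and avoids $K_y$. Hence $C_x\subseteq\operatorname{int}y$, and so $C_x\subseteq C_y$. A forest does not separate the plane, so $C_y$ reaches the boundary of $y$. Thus $C_x\subsetneq C_y$, a contradiction. Therefore $p_x\in C_x$, and we can extend $K_x$ to $z$ by a polygonal path in $C_x\cap\operatorname{int}x$.

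Extend the cores until they contain every vertex of $\Gamma$. They form a forest. While the forest is disconnected, some edge of $\Gamma$ contains a segment that joins two of its components and is otherwise disjoint from it. The ends of this segment lie on cores, one of them on $K_x$, say. The segment does not cross the boundary of $x$, so it lies in $x$. Add it with label $x$. Label each core by its own object.

We obtain a tree in which every label occupies a subtree. A vertex of degree more than three lies in a unique core $K_y$. Replace a tiny neighborhood of it by a tree of maximum degree three that contains the vertex and is labeled $y$. This only shortens pendant segments of other labels. The result is a $3$-layout.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layout} under \assA]
All objects in this proof belong to $X$.

\paragraph{Step 1: Big disks.}
For big disks $D,E$ with centers $c_D,c_E$ and radii $r_D,r_E$, define
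\[
d(p,D)=|p-c_D|-r_D,\qquad d(D,E)=|c_D-c_E|-r_D-r_E,\qquad \delta(p)=\min_Dd(p,D).
\]
We have $d(D,E)\le d(p,D)+d(p,E)$, with equality only if $p$ is on the segment $c_Dc_E$. No disk contains another, and therefore:
\begin{equation}\label{eq:ray}
\text{if $D\ne E$ and $d(p,D)=d(p,E)$, then $c_D,c_E$ are not on a common ray from $p$.}
\end{equation}
Take a minimum spanning forest of the intersection graph of the big disks, with lengths $d(D,E)\le0$. The \emph{midpoint} of a forest edge $DE$ is the point $s$ of $c_Dc_E$ with $d(s,D)=d(s,E)$. If a third disk $D'$ had $d(s,D')\le d(s,D)$, then by~\eqref{eq:ray} both $d(D,D')$ and $d(E,D')$ would be strictly less than $d(D,E)$. So $D$ and $E$ are the only disks nearest to $s$.

The \emph{sources} are the following points:
\begin{itemize}
\item the midpoints of forest edges;
\item the points of $Z$ covered by big disks;
\item for each small object and each component of the union of the big disks that it meets, one common point.
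\end{itemize}
From each midpoint, draw segments to its two nearest centers. From each other source, draw a segment to one nearest center. These segments are the \emph{spokes}. Each is labeled by the disk whose center it reaches, and it lies in that disk.

Let $q\ne s$ lie on a spoke from $s$ to $c_D$. By the triangle inequality and~\eqref{eq:ray}, $D$ is the only disk nearest to $q$, and $\delta(q)=\delta(s)-|sq|$. So spokes to different centers meet only at midpoints. The spokes and centers thus form a plane forest $\tau_0$, with one tree for each component of the union of the big disks. Each label occupies a star.

\paragraph{Step 2: Few spokes pass near a small object.}
Let $x$ be small, let $o\in x$ lie outside all big disks, and let $\rho=3\alpha$. Since $\delta$ is $1$-Lipschitz and $\delta(o)>0$, we have $\delta>-\rho$ on $B(o,\rho)$. Sources have $\delta\le0$. Hence a spoke that meets $B(o,\rho)$ has its source in $B(o,2\rho)$. We show that there are $O(1)$ such sources.

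By an area argument, a small object meets $O(1)$ components of the union of the big disks. Together with Lemma~\ref{lem:sparse}, this handles the last two kinds of sources.

A forest edge with its midpoint $s$ in $B(o,2\rho)$ has length $2\delta(s)>-4\rho$, and both its disks meet $B(o,2\rho)$. Put the big disks that meet $B(o,2\rho)$ into groups. A disk of radius at most $2\rho+1$ forms its own group. A larger disk contains $B(g,2\rho)$ for an integer point $g$ within distance $O(\rho)$ of $o$, and it joins the group of one such $g$. By Lemma~\ref{lem:sparse} there are $O(1)$ groups. Two disks of a group satisfy $d(D,E)\le-4\rho$. So Kruskal's algorithm connects every group before it considers any of the edges in question, and there are fewer such edges than groups.

\paragraph{Step 3: Small objects.}
Choose a common point for each pair of intersecting small objects. For a small object $x$, let $P_x$ consist of its chosen common points, the sources chosen for it, and $Z\cap x$. Then $|P_x|=O(1)$. Add all these points to $\tau_0$ as vertices, and choose a connected polygonal set $K_x\subseteq x$ that contains $P_x$.

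Process the small objects in any order. While $K_x$ meets two components of the current forest, add an arc of $K_x$ that joins two components and is otherwise disjoint from the forest, and label it $x$. Once $x$ is processed, $P_x$ and all arcs labeled $x$ lie in one component. Consequently, when we start on $x$, the set $K_x$ meets $O(1)$ components: at most one for each nearby spoke, each nearby added point, and each earlier small object that meets $x$. So $x$ labels $O(1)$ arcs.

Since $G[X]$ is connected, we end with a tree that contains $Z$. For $x$ and $o$ as in Step~2, the disk $B(o,\rho)$ contains $\hat x$ and every arc that meets $\hat x$. It meets $O(1)$ spokes and arcs, and it contains $O(1)$ vertices. Hence $\hat x$ meets $O(1)$ edges. Conversely, an arc has diameter at most $\alpha$, and a spoke meets only small hulls near its source. So every edge meets $O(1)$ small hulls.

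Vertices in small hulls have bounded degree. Any other vertex of degree more than two is a center $c_D$, and all its edges are labeled $D$. Replace a tiny neighborhood of it by a tree of maximum degree three that contains $c_D$ and is labeled $D$.
\end{proof}

\subsection{Lemma~\ref{lem:engine} (solving instances with few pieces)}

A \emph{state} is a triple $(A,B,\pi)$, where $A\subseteq Z$, $B\subseteq\OBJ$, and $\pi$ is a partition of $B$. A set $Y\supseteq B$ \emph{realizes} the state if $Y$ covers $A$, every component of $G[Y]$ meets $B$, and every block of $\pi$ lies in one component of $G[Y]$.

\begin{lemma}\label{lem:exchange}
Let $X=X_1\cup X_2$, where both sets are nonempty and the graph $G[X_1]\cup G[X_2]$ is connected. Let $B=X_1\cap X_2$ and
\begin{equation}\label{eq:sandwich}
Z\setminus\cov(X_2)\subseteq A\subseteq\cov(X_1).
\end{equation}
Then $X_1$ is the unique lightest realization of $(A,B,\pi)$ for some $\pi$.
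\end{lemma}
\begin{proof}
Let $\pi$ be given by the components of $G[X_1]$. Each component meets $B$, so $X_1$ realizes the state. If $Y$ realizes it, then $Y\cup X_2$ is feasible. Hence
\[
w(X_1)+w(X_2)-w(B)=w(X)\le w(Y\cup X_2)\le w(Y)+w(X_2)-w(B).
\]
Uniqueness holds because different sets have different weights.
\end{proof}

Fix a layout $\tau$ and intervals as in Lemma~\ref{lem:engine}. Steps 1--3 describe the unknown solution. Steps 4--6 construct polynomial-size lists and run the algorithm.

\paragraph{Step 1: Pieces.}
Choose a finite set of \emph{samples} on $\tau$, including all vertices and bends, such that the closed diametral disk of two consecutive samples contains no third sample. To do so, put samples at the same tiny distance from each vertex or bend on all incident segments, and subdivide the remaining, pairwise disjoint, parts finely. Also fix three \emph{far points} that lie outside all hulls and all these diametral disks, and whose triangle contains $\tau$.

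Every vertex of $\tau$ \emph{owns} itself, and the samples inside an edge are owned by one fixed end of that edge. Consider a partition of $V(\tau)$ into subtrees, called \emph{pieces}. The samples owned by a piece $p$ span a subtree $\tau_p$ of the subdivided tree. Two disjoint vertex sets are \emph{close} if an edge of $\tau$ joins them, or if both own samples in the hull of the same small object of $X$. A single vertex is close to $O(1)$ vertices.

\begin{claim}\label{cl:sparse}
There is a constant $c_0$ such that any partition into $k'$ pieces has at most $c_0k'$ close pairs of pieces.
\end{claim}
\begin{proof}
Fewer than $k'$ pairs are joined by an edge. For the other pairs we use sampling as in~\cite{CS}. Select each piece with probability $1/2$. Take a Delaunay triangulation of the far points and the samples of the selected pieces. By (F3), it contains $\tau_p$ for each selected $p$. Contracting these trees gives a planar graph, so at most $3k'$ pairs of selected pieces are adjacent.

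A small hull contains samples of at most $2\Delta$ pieces. If $p$ and $q$ are among them, then with probability at least $4^{-\Delta}$ exactly these two are selected. In that case they are adjacent by (F3). So $c_0=1+3\cdot4^\Delta$ works.
\end{proof}

Mark the first point of each of the given intervals. For each object on a cycle of $G[X]$, put a token on an end of one edge labeled by it. Give marks weight $1$ and tokens weight $1/\log n$. Each vertex has weight $O(1)$, and by Lemma~\ref{lem:branch} the total weight is $O(k)$.

\begin{claim}\label{cl:pieces}
There is a partition into $O(k)$ pieces, and at least two, in which every piece has weight $O(1)$ and is close to $O(1)$ pieces.
\end{claim}
\begin{proof}
Root $\tau$ and repeatedly cut off a minimal rooted subtree of weight at least $1$. Cut one more edge if only one piece results. This gives $k_0=O(k)$ pieces of weight $O(1)$.

As long as some piece $p$ has an edge both of whose sides are close to at least $4c_0$ pieces other than $p$, split $p$ at that edge. Suppose we end with $k'$ pieces. Splitting other pieces never decreases the number of pieces close to a given one. So every final piece created by a split is close to at least $4c_0$ pieces. By Claim~\ref{cl:sparse} there are at most $k'/2$ of these, and hence $k'\le2k_0$.

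In a final piece $p$, direct each edge away from a side that is close to fewer than $4c_0$ other pieces. Some vertex $v$ is a sink. Each of the at most $\Delta$ components of $p-v$ is such a side, and $v$ is close to $O(1)$ pieces.
\end{proof}

Fix this partition. Distances between pieces refer to the closeness graph, which has bounded degree. We write $N^i(Q)$ for the set of pieces within distance $i$ of $Q$. A \emph{cut edge} is an edge of $\tau$ between two pieces, and a \emph{portal} is the label of a cut edge. Each piece has $O(1)$ cut edges. Let $\lambda(p)$ be the set of labels of edges with an end in $p$. Then $G[\lambda(p)]$ is connected and contains a portal. We record four further properties.

\begin{enumerate}[(P1)]
\item If $x\in\lambda(p)$ is small, then $p$ owns a sample in $\hat x$. So the pieces that use a small object are pairwise close.
\item If $x\in\lambda(p)\cap\lambda(q)$ is big and $p\ne q$, then $x$ labels the whole path of $\tau$ from $p$ to $q$. In particular, $x$ is a portal.
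\item The set $\lambda(p)$ contains $O(1)$ portals, by (P1) and (P2). It contains $O(\log n)$ objects that lie on cycles of $G[X]$, because those that are not portals have their tokens in $N^1(p)$.
\item Every subset of $Z\cap p$ is a union of $O(1)$ members of $\mathcal C$. Indeed, $p$ consists of $O(1)$ runs of the depth-first order and contains $O(1)$ marks.
\end{enumerate}

\paragraph{Step 2: Clusters.}
The sets $\lambda(p)$ may overlap in many small objects. We replace them by sets $C_p$ that overlap little. For a set $V$ of pieces, write $X(V)=\bigcup_{p\in V}C_p$.

\begin{claim}\label{cl:clusters}
There are a constant $r\ge1$ and nonempty \emph{clusters} $C_p\subseteq X$ with the following properties.
\begin{enumerate}[(a)]
\item $\lambda(p)\subseteq X(N^r(p))$ and $C_p\subseteq\bigcup_{q\in N^r(p)}\lambda(q)$.
\item The union of the graphs $G[C_p]$ is connected and has vertex set $X$.
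\item If a partition $(V_1,V_2)$ of the pieces splits $s$ close pairs, then $|X(V_1)\cap X(V_2)|=O(s)$.
\end{enumerate}
\end{claim}
\begin{proof}
Properly color the closeness graph with colors $1,\dots,r$, where $r=O(1)$. We process the pieces in order of color and assign each non-portal to one piece.

Suppose we are processing $p$. While $\lambda(p)$ contains an unassigned non-portal, it contains one, say $x$, that is adjacent to a portal of $\lambda(p)$ or to an assigned object $y\in\lambda(p)$. In the first case assign $x$ to $p$. Otherwise assign $x$ to the piece of $y$. By (P1) and (P2), $y$ was assigned while processing $p$ or a close piece of smaller color. By induction, $x$ goes to a piece whose distance from $p$ is less than the color of $p$.

Let $C_p$ consist of the portals of $\lambda(p)$ and the objects assigned to $p$. Then (a) holds. Every component of $G[C_p]$ contains a portal, so there are $O(1)$ components.

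Thus $\lambda(p)$ is covered by $O(1)$ components of clusters. Since $G[\lambda(p)]$ is connected, $O(1)$ of its edges suffice to join these components. Call the ends of these edges \emph{connectors}, and add them to $C_p$. This preserves (a). Now each $\lambda(p)$ lies in one component of $\bigcup_qG[C_q]$. Two pieces joined by a cut edge share its label, so (b) follows.

For (c), let $x\in C_p\cap C_q$ with $p\in V_1$ and $q\in V_2$. If $x$ is a big portal, then $x\in\lambda(p)\cap\lambda(q)$. By (P2), it labels one of the at most $s$ cut edges between $V_1$ and $V_2$. Otherwise, (a), (P1) and (P2) show that $p$ and $q$ are within distance $2r+1$, which leaves $O(s)$ choices for $p$. An object in two clusters is a portal or a connector. The cluster $C_p$ contains $O(1)$ of these, because its non-portal connectors were chosen for pieces in $N^{r+1}(p)$.
\end{proof}

\paragraph{Step 3: Separating curves.}
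Let $H$ be a Delaunay triangulation of the samples and the far points. It contains the subdivided tree $\tau$, and all its faces, including the outer one, are triangles. Contract every $\tau_p$. This gives a connected plane multigraph with $O(k)$ vertices, at least three, and with faces of length at most three.

While there is a face of length one or two, delete one of its edges. This keeps the graph connected and all face lengths at most three. In the end all faces have length three, so there are $O(k)$ of them by Euler's formula. Call the surviving edges \emph{bridges}. Undo the contractions to obtain a subgraph $H'$ of $H$ with the same number of faces. Assign each piece to an incident face of $H'$. Each face receives at most three pieces.

For a set $F$ of faces, let $\partial F$ consist of the edges of $H'$ that have a face of $F$ on exactly one side. All degrees in $\partial F$ are even. Apply (F4) recursively to the cubic dual graph formed by the bridges. We obtain a binary \emph{hierarchy} of sets of faces, from the set of all faces down to single faces. For every $F$ in the hierarchy, the number of bridges in $\partial F$ is at most $\sum_{i\ge0}O(\sqrt{(3/4)^ik})=O(\sqrt k)$.

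For such an $F$, let $V_1$ be the set of pieces assigned to faces of $F$, and let $V_2$ be the set of the other pieces. Let $Q$ be the set of the $O(\sqrt k)$ pieces incident with a bridge of $\partial F$. Each $\partial F\cap\tau_p$ is a forest whose odd-degree vertices are ends of such bridges. Therefore
\begin{equation}\label{eq:boundary}
\text{$\partial F$ consists of $O(\sqrt k)$ bridges and $O(\sqrt k)$ paths in trees $\tau_p$ with $p\in Q$.}
\end{equation}
A point outside $\partial F$ is either on the side of $F$ or on the other side. For $p\notin Q$, the tree $\tau_p$ is on the side of $F$ exactly if $p\in V_1$.

\begin{claim}\label{cl:split}
If $p\in V_1$ and $q\in V_2$ are close, then both belong to $N^1(Q)$. Consequently, $|X(V_1)\cap X(V_2)|=O(\sqrt k)$.
\end{claim}
\begin{proof}
Assume that $p,q\notin Q$. Then every path of $H$ from $\tau_p$ to $\tau_q$ contains a vertex of $\partial F$. So $p$ and $q$ are not joined by a cut edge, and they own samples in a common small hull. By (F3), they are joined by a path of $H$ with all vertices in that hull. Thus the hull also contains a sample of a piece of $Q$. The second statement follows from Claim~\ref{cl:clusters}(c).
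\end{proof}

\paragraph{Step 4: Listing the clusters.}
From now on, $c$ denotes sufficiently large constants.

\begin{claim}\label{cl:list}
In polynomial time, one can compute a list $\mathcal Y$ that contains every cluster.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:exchange} with $X_1=C_p$, with $X_2$ the union of the other clusters, and with $A=Z\setminus\cov(X_2)$. By Claim~\ref{cl:clusters}(c), $|B|=O(1)$. A point of $Z$ in a piece $q$ is covered by $\lambda(q)\subseteq X(N^r(q))$. So $A$ lies in the pieces of $N^r(p)$, and by (P4) it is a union of at most $c$ members of $\mathcal C$.

There are polynomially many states of this form. They have $|A|=O(\log n)$, because $\mathcal C$ has polynomial size and is closed under subsets. To find the lightest realization of one, try all $2^{O(\log n)}$ partitions of $A\cup B$ into groups that each meet $B$ and split no block of $\pi$. For each group, use (F6) to find a lightest connected set that contains its objects and covers its points. Here a point is treated as an extra vertex adjacent to the objects that cover it; these objects form a clique, so no new connections arise.

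The union over the groups is a realization. For a partition induced by the components of the lightest realization, the union is no heavier than that realization.
\end{proof}

\paragraph{Step 5: Listing the terminal sets.}
We add subsets of $Z$ modulo $2$. The \emph{signature} of a segment whose ends have abscissas $\xi_1\le\xi_2$ is the set of points of $Z$ that have abscissa in $[\xi_1,\xi_2)$ and lie strictly above it. The signature $\sig(\gamma)$ of a collection $\gamma$ of segments is the sum of their signatures.

If $\gamma$ is a union of closed curves and avoids $z$, then $z\in\sig(\gamma)$ exactly if $\gamma$ winds around $z$ an odd number of times. So membership is constant on each component of the complement of $\gamma$, and points of the unbounded component are not members.

\begin{claim}\label{cl:sig}
In polynomial time, one can compute a list $\Sigma$ of subsets of $Z$ that contains $Z$ and the signatures of all segments, and has the following property. For every piece $p$ and every path $\gamma$ in $\tau_p$, some sum of at most six members of $\Sigma$ agrees with $\sig(\gamma)$ outside the hulls of the objects of $X(N^r(p))$.
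\end{claim}
\begin{proof}
The signature of a segment is cut out by a vertical strip and a half-plane, so all of them lie in a list of $O(t^4)$ sets.

Let the base point $b_x$ be the center of $\hat x$ if this hull is a disk, and a vertex of $\hat x$ if it is a polygon. Every point of $\hat x$ can be joined to $b_x$ inside $\hat x$ by a segment, followed in the polygon case by a boundary path from a vertex. Add the signatures of these boundary paths to $\Sigma$. For each edge $xy$ of $G$, fix a polygonal curve from $b_x$ to $b_y$ in $\hat x\cup\hat y$. In this way every walk in $G$ gives a curve.

Now consider each union $Y$ of at most $c$ members of $\mathcal Y$. For any two objects in the same component of $G[Y]$, fix a path between them in $G[Y]$ and add the signature of its curve to $\Sigma$. Let $Y^\circ$ be the set of objects on cycles of $G[Y]$, and let $U$ be the union of their hulls. If $|Y^\circ|\le c\log n$, add the intersection of $Z$ with every union of components of $\mathbb R^2\setminus U$. By (F2), there are polynomially many such unions.

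Let $Y=X(N^r(p))$. By Claim~\ref{cl:clusters}(a) and (P3), we have $\lambda(p)\subseteq Y$ and $|Y^\circ|=O(\log n)$. The labels along $\gamma$ form a walk $x_1,\dots,x_s$ in $G[Y]$. Let $\gamma'$ be the curve of this walk, extended as above from $b_{x_1}$ and $b_{x_s}$ to the ends of $\gamma$. Join each point where the label of $\gamma$ changes to the base points of the two labels. This writes $\gamma+\gamma'$, modulo $2$, as a sum of closed curves, each inside one hull or two intersecting hulls. Such a union has a connected complement. Hence $\gamma$ and $\gamma'$ have the same signature outside the hulls of $Y$.

The two extensions account for four members of $\Sigma$, and the fixed path from $x_1$ to $x_s$ accounts for a fifth. Modulo $2$, the walk and the fixed path differ by a union of cycles of $G[Y]$. The curves of these cycles are closed and lie in $U$. Outside $U$, their signature agrees with a sixth member.
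\end{proof}

Let $\mathcal A$ consist of all sets $(\sigma\cup\cov(Y_1))\setminus\cov(Y_2)$, where $\sigma$ is a sum of at most $c\sqrt k$ members of $\Sigma$, and $Y_1,Y_2$ are unions of at most $c\sqrt k$ members of $\mathcal Y$. This family can be listed in time $n^{O(\sqrt k)}$.

\begin{claim}\label{cl:A}
For every $F$ in the hierarchy, some $A\in\mathcal A$ satisfies~\eqref{eq:sandwich} with $X_i=X(V_i)$.
\end{claim}
\begin{proof}
Outside $\partial F$, the points of $Z$ on the side of $F$ are given by $\sig(\partial F)$ or by its complement. So by~\eqref{eq:boundary} and Claim~\ref{cl:sig}, there is a sum $\sigma$ of $O(\sqrt k)$ members of $\Sigma$ with the following property: a point of $Z$ outside the hulls of $X(N^r(Q))$ belongs to $\sigma$ exactly if its piece is in $V_1$. Let $Y_i=X(V_i\cap N^{3r+1}(Q))$, and define $A$ accordingly. Condition~\eqref{eq:sandwich} is clear for points covered by $Y_1\cup Y_2$.

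Let $z$ be any other point of $Z$, and let $q$ be its piece. Then $z$ is covered by $C_{q'}$ for some $q'\in N^r(q)$, and $q'\notin N^{3r+1}(Q)$. A shortest path from $q$ to $q'$ therefore avoids $N^{2r+1}(Q)$. By Claim~\ref{cl:split}, $q$ and $q'$ lie in the same set $V_i$.

The point $z$ lies in no big object of $X(N^r(Q))\subseteq Y_1\cup Y_2$. It also lies in the hull of no small one, since then Claim~\ref{cl:clusters}(a) and (P1) would give $q\in N^{2r+1}(Q)$. Hence $z\in A$ exactly if $q'\in V_1$. So $z$ is covered by $X_1$ if $z\in A$, and by $X_2$ otherwise.
\end{proof}

\paragraph{Step 6: The dynamic program.}
Consider the $n^{O(\sqrt k)}$ states with $A\in\mathcal A$ and $|B|\le c\sqrt k$. Let $\mathcal L_0$ consist of all unions of at most three members of $\mathcal Y$, including the empty set. To compute $\mathcal L_{i+1}$, form all unions of two members of $\mathcal L_i$. Keep the lightest feasible union and, for each state, the lightest union that realizes it. Then add $\mathcal L_0$. Each round takes time $n^{O(\sqrt k)}$.

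We claim that $X(V_1)\in\mathcal L_i$ for every set $F$ of height at most $i$ in the hierarchy. This is clear if $F$ is a single face or if $V_1=\emptyset$. Otherwise, $X(V_1)$ is the union of the corresponding sets of the two children of $F$, so by induction it is formed in round $i$. If $V_2=\emptyset$, it equals $X$ and is kept. If not, it is kept by Lemma~\ref{lem:exchange} and Claims~\ref{cl:clusters}(b), \ref{cl:split} and~\ref{cl:A}.

After $O(k)$ rounds, $X$ is the lightest feasible set in the list. This proves Lemma~\ref{lem:engine}.\qed

\subsection{Lemma~\ref{lem:code} (predicting the tour)}

Here all objects are small. With the perturbed weights, non-terminals weigh more than $1$, and objects of degree at least three in $G$ weigh less than $2$. By Lemma~\ref{lem:sparse}, every object of $\OBJ$ meets $O(1)$ objects of $X$.

\paragraph{Step 1: Strands.}
A \emph{strand} is a single object, or the lightest path in $G-T$ from one non-terminal to another, taken with its direction. There are $O(n^2)$ strands. Two strands \emph{touch} if the unions of their objects intersect. For an object $x$ on a strand $S$, let $\rho_S(x)$ be the total weight of the objects strictly before $x$.

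Write $S\succeq Q$ if $S$ touches the first or last object of $Q$, or if there are intersecting objects $x\in S$ and $y\in Q$, possibly equal, that have degree at least three in $G$ and satisfy $\rho_S(x)\ge\rho_Q(y)$.

If $S$ and $Q$ touch, then $S\succeq Q$ or $Q\succeq S$. To see this, assume that neither touches an end of the other. If they share an object, then the first shared object on $S$ has degree at least three. If they do not, then any intersecting $x\in S$ and $y\in Q$ have degree at least three.

Call $x\in X$ a \emph{key} object if it is a terminal, covers a point of $Z$, or has degree at least three in $G[X]$. By Lemmas~\ref{lem:branch} and~\ref{lem:sparse}, there are $O(t)$ key objects. The other objects are cut vertices of degree two. They form paths between key objects, which we call \emph{chains}. No chain lies on a cycle, so there are $O(t)$ chains.

In each chain choose a median object, such that each of the two remaining parts has at most half the weight of the chain. Direct both parts towards the median. Each nonempty part is a strand, since otherwise replacing it by a lighter path would improve $X$. These parts, the medians, and the key objects form a partition $\mathcal S_X$ of $X$ into $O(t)$ strands.

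\begin{claim}\label{cl:thin}
For every strand $Q$, only $O(1)$ strands $S\in\mathcal S_X$ satisfy $S\succeq Q$.
\end{claim}
\begin{proof}
Only $O(1)$ strands of $\mathcal S_X$ touch the first two objects or the last object of $Q$. Any other $S\succeq Q$ has witnesses $x,y$ with $\rho_S(x)\ge\rho_Q(y)>2$, so it is a part of a chain. We show that all these parts belong to one chain.

Suppose that $S_1,S_2$ come from different chains and have witnesses $x_1,y_1$ and $x_2,y_2$, where $y_1$ is not after $y_2$ on $Q$. Removing $x_2$ splits its chain into two subpaths. By the choice of the median, both weigh at least $\rho_{S_2}(x_2)$. Delete from $X$ the subpath that lies in the same component of $G[X]-x_2$ as $x_1$. Two components remain, one containing $x_1$ and one containing $x_2$. Reconnect them by the subpath of $Q$ from $y_1$ to $y_2$. Its weight is
\[
\rho_Q(y_2)-\rho_Q(y_1)+w(y_2)<\rho_Q(y_2)\le\rho_{S_2}(x_2).
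\]
We obtain a feasible set lighter than $X$, a contradiction.
\end{proof}

\paragraph{Step 2: A linear relaxation.}
For distinct $a,b\in Z$, a \emph{route} from $a$ to $b$ is a sequence of distinct strands in which consecutive strands touch, the first covers $a$, and the last covers $b$. A \emph{flow} assigns a number $f_R\ge0$ to every route $R$. Let $f_{ab}$ be the total flow from $a$ to $b$, and let $u_S$ be the total flow on routes that use the strand $S$. For a sufficiently large constant $c$, call a flow \emph{admissible} if
\[
\sum_bf_{ab}\le1\ \text{ for all }a,\qquad \sum_Su_S\le ct,\qquad \sum_{S\succeq Q}u_S\le c\ \text{ for all }Q .
\]
These are constraints on a multicommodity flow in the touching graph of the strands. So they have a formulation of polynomial size.

The tour gives an admissible flow $f^*$. For consecutive points $a,b$ of the tour, the labels on the path of $\tau$ from $a$ to $b$ form a walk in $G[X]$. Send one unit along a route made of strands of $\mathcal S_X$ that this walk visits. Each edge of $\tau$ is on at most two of the paths, so each object is on at most $2\Delta$ walks. A walk starts at a key object, so if it visits a strand of $\mathcal S_X$, then it visits an end of that strand. Hence $u_S\le4\Delta$, and Claim~\ref{cl:thin} gives admissibility.

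\begin{claim}\label{cl:cross}
For $0<\eps\le1$, every admissible flow satisfies
\[
\Phi_\eps(f):=\sum_{a,b}\min(f_{ab},\eps)=O(\eps^{1/3}t).
\]
\end{claim}
\begin{proof}
We adapt the sampling proof of the crossing lemma of~\cite{ACNS}. Scale down each commodity so that $f_{ab}\le\eps$. The total flow is then $\Phi=\Phi_\eps(f)$. Two routes whose unions intersect contain touching strands, so
\[
\sum_{R,R'\text{ intersect}}f_Rf_{R'}\le\sum_{S,Q\text{ touch}}u_Su_Q\le2\sum_Qu_Q\sum_{S\succeq Q}u_S\le2c^2t .
\]
Independently for each ordered pair $(a,b)$, pick at most one route, taking $R$ with probability $f_R/\eps$. Keep each point of $Z$ with probability $p=\eps^{2/3}$, and keep the picked routes whose ends are both kept. Then delete one route from each intersecting pair with four distinct ends.

Draw each remaining route as a curve inside the union of its objects, and perturb the curves into general position. By (F5), the resulting graph is planar. So there are at most six routes per kept point. Taking expectations gives
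\[
\frac{p^2\Phi}{\eps}-\frac{2c^2t\,p^4}{\eps^2}\le6pt,
\]
that is, $\Phi\le(6+2c^2)\eps^{1/3}t$.
\end{proof}

\paragraph{Step 3: The catalogue.}
Let $J=\lceil\log_8t\rceil$. For each $1\le j<J$, put $\eps=8^{-j}$ and use linear programming to find an admissible flow $f$ that maximizes $\Phi_\eps$. Let $E_j=\{(a,b):f_{ab}\ge\eps\}$. Suppose that $s_j$ steps of the tour lie outside $E_j$. For all sufficiently small $\theta>0$,
\[
\Phi_\eps(f)\ge\Phi_\eps\bigl((1-\theta)f+\theta f^*\bigr)\ge(1-\theta)\Phi_\eps(f)+\theta s_j .
\]
Hence $s_j\le\Phi_\eps(f)=O(2^{-j}t)$ by Claim~\ref{cl:cross}.

Let $E_J$ contain all pairs, and define the cost $\kappa(a,b)=5\min\{j:(a,b)\in E_j\}$. The steps of the tour have total cost at most $5t+5\sum_js_j=O(t)$. Each point $a$ starts at most $8^j$ pairs of $E_j$, so
\[
\sum_b2^{-\kappa(a,b)}\le\sum_{j\ge1}8^j2^{-5j}<\tfrac12 .
\]
Define the cost of a sequence of points as the total cost of its steps. The sum of $2^{-\text{cost}}$ over all nonempty sequences is at most $2t$. So at most $2tn$ sequences have cost at most $\log n$. Each has at most $1+\log n$ points, and they can be listed by depth-first search.

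Let $\mathcal C$ consist of all subsets of these sequences. Cutting the tour greedily into maximal intervals of cost at most $\log n$ produces $O(1+t/\log n)$ intervals. This proves Lemma~\ref{lem:code}.\qed

\section{Lower Bound for Steiner Tree on Disks (Proof of Lemma~\ref{lem:reduction})}

Fix an instance of \rgt, and set $R_{i,0}=[N]\times\{0\}$. Let $M=3m$ and $L=mN$. A \emph{value} is an integer $\ell\in\{0,\dots,L\}$. We identify the nonzero values with the pairs $(i,h)\in[m]\times[N]$.

We allow weight $0$. At the end, replace each weight $w$ by $(n+1)w+1$ and the budget $W$ by $(n+1)W+n$, where $n$ is the number of disks.

\subsection{Gadgets}

We first describe a weighted graph.

\paragraph{Stations.}
There is a \emph{station} $(j,a)$ for each column $0\le j\le y$ and each $a\in[M]$. It is a clique consisting of one terminal and several \emph{hubs}. The terminal has no other neighbors. A hub is named by a pair $(b,\ell)$, its \emph{target} and its value.
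\begin{itemize}
\item If $a\le m$, the only hub is $(0,0)$. If $a=M$, the only hub is $(M+1,0)$.
\item If $m<a<M$, there is a hub for each allowed target and each allowed value. The allowed targets are $[2m]$ if $a=m+1$, and $[M]$ otherwise. The value $(i,h)$ is allowed if $(h,a-m-i)\in R_{i,j}$. The value $0$ is allowed unless $j=0$ and $a\le2m$.
\end{itemize}
One further vertex, the \emph{stem}, is adjacent to all hubs of column $0$.

\paragraph{Wires.}
A \emph{client} is a pair $(j,b)$ with $0\le j<y$ and $b\in[M]$. It stands for the task of attaching the station $(j+1,b)$ to column $j$. For each client and each value $\ell$ there is a \emph{wire} $(j,b,\ell)$. This is a path that alternates between \emph{cables} $0,\dots,2M$ and \emph{gates} $1,\dots,2M$, where gate $g$ lies between cables $g-1$ and $g$. Its only outside neighbors are the following.
\begin{itemize}
\item Cable $0$ is adjacent to the hubs of station $(j+1,b)$ of value at least $\ell$.
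\item Cable $2a-1$ is adjacent to the hub $(b,\ell)$ of station $(j,a)$, if that hub exists.
\item Cable $2a$ is adjacent to the hubs of station $(j,a)$ that are lexicographically larger than $(b,\ell)$.
\end{itemize}

\paragraph{Weights.}
Suppose that the hub chosen at $(j,m+1)$ has target $\beta$. We want the client $(j,b)$ to attach to station $a=m+1+b-\beta$, if this index is in range. The intended number of gates is
\[
g(b,\beta)=\begin{cases}2m+2&\text{if }a\le m,\\ 2a-1&\text{if }m<a<M,\\ 2M&\text{if }a\ge M.\end{cases}
\]
Let $K=4MyL+2$, $\gamma_{j,b}=K^{M(j+1)-b+1}$, and $\Omega=K^{My+4}$.

Terminals, cables and the stem have weight $0$. Each gate of the wire $(j,b,\ell)$ has weight $\gamma_{j,b}$, and its first gate has a \emph{surcharge} of $L-\ell$. Each hub has weight $\Omega$, and in columns $j\ge1$ it has a surcharge equal to its value. Finally, for $j<y$, the weight of each hub of station $(j,m+1)$ with target $\beta$ is reduced by
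\[
\sum_{b\in[M]}g(b,\beta)\gamma_{j,b}\le K^{My+2}.
\]
The budget is $W=M(y+1)\Omega+MyL$.

\subsection{Construction}

Let $A=8L$ and $R=10A(M+2)(L+1)$. For a pair $(b,\ell)$, write $\xi=A\,(b(L+1)+\ell)$. Thus $\xi$ increases in lexicographic order and $0\le\xi<R/10$. The station $(j,a)$ has local coordinates with origin $(10Rj,-6R(a-1))$.

The hub $(b,\ell)$ is the disk with center $(\xi,-R-\ell)$ and radius $R+\ell$. Its top point is $(\xi,0)$ and its bottom point is $(\xi,-2R-2\ell)$. The terminal is the unit disk centered at $(0,-R)$.

We first draw the cables as curves. For the wire $(j,b,\ell)$, use the coordinates of station $(j,a)$ and let $\eta=\xi+A/2$.
\begin{itemize}
\item Cable $2a-1$ consists of the segments from $(\xi,2)$ to $(\xi,0)$ and from $(\xi,1)$ to $(\xi+A/4,1)$.
\item Cable $2a$ runs from $(\xi+A/4,1)$ through $(\eta,1)$ to $(\eta,0)$. It follows the quarter circle with center $(\eta,-R)$ to $(\eta+R,-R)$. It then runs straight through $(\eta+R,-3R)$ and $(\xi,-4R)$ to $(\xi,-6R+2)$.
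\item Cable $0$ starts at $(\xi,2)$ in the coordinates of $(j,1)$. It goes up to height $R-\xi$ and right to abscissa $5R-\xi$. It then goes down and finally right, ending at $(R/10,-2R-2\ell)$ in the coordinates of $(j+1,b)$.
\end{itemize}
The stem is a vertical segment at abscissa $-3R$, with a horizontal branch to the point $(R/10,-2R)$ of each station of column $0$.

Different wires are disjoint. Indeed, apart from cable $0$, the wires of one column are horizontal translates of each other by multiples of $A$, and each meets any horizontal line in a set of width at most $A/2$. The cables $0$ of one column are nested in lexicographic order. They end to the left of the wires of the next column, which at those heights have abscissa at least $R$.

Cables $0$ and $2a-1$ meet exactly the required hubs, by the positions of the top and bottom points. Consider cable $2a$ and a hub of station $(j,a)$ with parameters $\xi',\ell'$. If $\xi'>\xi$, then $\xi'\ge\eta+A/2$, and the hub contains $(\eta+R,-R)$. If $\xi'\le\xi$, then at depth $d\in[0,R]$ the hub extends to the right only as far as
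\[
\xi'+\sqrt{2(R+\ell')d-d^2}\ \le\ \xi+\ell'+\sqrt{2Rd-d^2}\ <\ \eta+\sqrt{2Rd-d^2}.
\]
Here we used $\sqrt{2Rd-d^2}\ge d$. So this hub misses the quarter circle. It also lies to the left of abscissa $\eta+R$ and above height $-3R$, so it misses the whole cable. No cable comes near a terminal or a hub of any other station.

The gates are disks of radius $1/4$ centered at the common ends of consecutive cables. Remove their interiors from the cables. All segments, arcs and disks are now described by quarter-integers of size $(myN)^{O(1)}$, so disjoint ones have distance at least $(myN)^{-O(1)}$. We can therefore cover each cable and the stem by a connected family of polynomially many tiny disks of weight $0$, without changing which parts intersect.

The instance has $M(y+1)$ terminals and at least $N$ disks. After scaling, all radii are at least $1$.

\subsection{Correctness}

\begin{lemma}
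If the tiling instance has a solution, then there is a Steiner tree of weight $W$.
\end{lemma}
\begin{proof}
Let $p_0=0$, $s_j=p_{j+1}-p_j$ for $j<y$, and $s_y=0$. At a station $(j,a)$ with $m<a<M$, choose the hub with target $\min(a+s_j,M)$. Its value is $(i,h_i)$ if $a=m+i+p_j$ for some $i\in[m]$, and $0$ otherwise. At the other stations choose the only hub. Take the stem.

For each client $(j,b)$, let $\ell$ be the value chosen at $(j+1,b)$. Take the wire $(j,b,\ell)$ from cable $0$ to cable $g(b,m+1+s_j)$. Let $a=b-s_j$. If $m<a<M$, then the hub chosen at $(j,a)$ is exactly $(b,\ell)$. If $a\le m$, then the hub at $(j,m+1)$ has a target larger than $b$. If $a\ge M$, the same holds for the hub at $(j,M)$. So every station is attached to the previous column.

The weights $\gamma_{j,b}$ cancel against the reductions, and the surcharges add up to $L$ per client.
\end{proof}

\begin{lemma}
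If there is a Steiner tree of weight at most $W$, then the tiling instance has a solution.
\end{lemma}
\begin{proof}
Every station needs a hub, and every hub weighs at least $\Omega-K^{My+2}$. Since $M(y+1)+1\le K$ and $MyL<K$, the budget allows exactly one hub per station. Let $\beta_j$ be the target chosen at $(j,m+1)$. Let $c_{j,b}$ be the number of chosen gates on the wires of the client $(j,b)$. The budget condition reads
\begin{equation}\label{eq:budget}
\sum_{(j,b)}\bigl(c_{j,b}-g(b,\beta_j)\bigr)\gamma_{j,b}+(\text{sum of the surcharges})\le MyL .
\end{equation}
Order the clients by decreasing $\gamma_{j,b}$, that is, by decreasing $j$ and then by increasing $b$. We prove the following by induction along this order, where $a=m+1+b-\beta_j$.

\begin{quote}
$(*)$ The chosen gates of $(j,b)$ are exactly the first $g(b,\beta_j)$ gates of one wire $(j,b,\ell)$, and $\ell$ is at most the value chosen at $(j+1,b)$. They link $(j+1,b)$ to exactly one station of column $j$. If $m<a<M$, then the hub chosen at $(j,a)$ is $(b,\ell)$.
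\end{quote}

A single cable is adjacent to at most one station. So by induction, the wires with first index greater than $j$ link the stations into a forest in which the stations of column $j+1$ lie in different trees. A path from $(j+1,b)$ to column $0$ must therefore follow a wire $(j,b,\ell)$, from cable $0$ to a cable that meets a chosen hub of column $j$. Here $\ell$ is at most the value chosen at $(j+1,b)$.

We determine the first cable of this wire that can meet such a hub. The stations with index at most $m$ miss the wire. If $a\le m$, then $b<\beta_j$, and the first such cable is $2m+2$. Otherwise, each station $a'$ with $m<a'<\min(a,M)$ has target $b-(a-a')<b$, by $(*)$ for an earlier client, and so it misses the wire too. If $a\ge M$, the first such cable is thus $2M$. If $m<a<M$, its index is at least $2a-1$, with equality only if the hub at $(j,a)$ is $(b,\ell)$. In all cases $c_{j,b}\ge g(b,\beta_j)$, and equality implies $(*)$.

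Suppose that the inequality is strict. Earlier clients contribute $0$ to the sum in~\eqref{eq:budget}. Each later client contributes at least $-2M$ times its own power of $K$, and the surcharges are nonnegative. So the left side of~\eqref{eq:budget} is at least
\[
\gamma_{j,b}\Bigl(1-\frac{2M}{K-1}\Bigr)\ge\frac K2>MyL,
\]
a contradiction. This proves $(*)$.

Each client now accounts for surcharges $L-\ell+\ell'\ge L$, where $\ell'$ is the value chosen at $(j+1,b)$. By~\eqref{eq:budget}, $\ell=\ell'$ for all clients. Hence, whenever $m<a<M$, the stations $(j,a)$ and $(j+1,b)$ carry the same value.

In column $0$, the station $m+i$ carries a value $(i,h_i)$ for each $i\in[m]$. Put $p_0=0$. Suppose that $0\le p_j<m$ and that $(j,m+i+p_j)$ carries $(i,h_i)$ for all $i$. The client $b=\beta_j+p_j\in[M]$ has $a=m+1+p_j$, so $(j+1,b)$ carries $(1,h_1)$. This value is allowed there only if $p_{j+1}:=b-m-1$ lies in $\{0,\dots,m-1\}$.

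For each $i$, the client $m+i+p_{j+1}$ then has $a=m+i+p_j$, so its station in column $j+1$ carries $(i,h_i)$. Since this value is allowed, $(h_i,p_{j+1})\in R_{i,j+1}$. By induction on $j$, the numbers $h_i$ and $p_j$ solve the tiling instance.
\end{proof}

This completes the proof of Lemma~\ref{lem:reduction}.

\end{document}
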